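\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\bT}{\mathbf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Av}{\mathbf{Av}}
\newcommand{\D}{\mathrm D}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\texttt{THE OPTIMAL RATE OF HECKE QUANTUM UNIQUE ERGODICITY}}
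\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of Hecke quantum unique ergodicity in the Hannay--Berry model for every Planck constant $1/N$ and on tori of every even dimension. On the two-dimensional torus the rate is $(\kappa(N)/N)^{1/2}$ up to a factor $N^{o(1)}$, where $\kappa(N)^3$ is the largest cube dividing $N$. Its maximal order is exactly $N^{-1/3}(\log\log N)^{1/2}$. The best earlier bound valid for all $N$ was $N^{-1/4+\varepsilon}$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Hannay--Berry model}
A hyperbolic matrix $A\in\SL_2(\Z)$ acts ergodically on the two-dimensional torus $\T$. For each integer $N\ge1$, the model of Hannay and Berry \cite{HB} provides an $N$-dimensional Hilbert space $\cH_N$, an operator $\pi_N(f)$ for each smooth function $f$, and a unitary operator $\rho_N(A)$. One asks whether the Wigner distributions
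$\cW_\Psi(f)=\langle\pi_N(f)\Psi,\Psi\rangle$
of unit eigenvectors of $\rho_N(A)$ tend to $\int_\T f$, and how fast. For arbitrary eigenvectors convergence can fail \cite{FND}.

\subsection{Hecke quantum unique ergodicity}
Kurlberg and Rudnick \cite{KR1} introduced a commutative group $T_N$ of symmetries of $\rho_N(A)$. For its joint eigenvectors, the \emph{Hecke eigenstates}, they proved
\begin{equation}\label{quarter}
\Big|\cW_\Psi(f)-\int_\T f\Big|\le C_{f,\varepsilon}N^{-1/4+\varepsilon}
\end{equation}
for all $N$, and they proposed $1/2$ as the true exponent. When $N$ is prime this is the theorem of Gurevich and Hadani \cite{GH1}; split primes had been treated in \cite{DGI,KR2}. The bound $N^{-1/2+\varepsilon}$ for square-free $N$ follows. Kelmer \cite{Ke2} then found Hecke eigenstates with $N=p^3$ for which the error is as large as $N^{-1/3}$.

This left the exponent for general $N$ between $1/4$ and $1/3$. To our knowledge \eqref{quarter} has not been improved, and it is the bound used in recent work such as \cite{Ha}. On the torus of dimension $2d$ the picture is similar. For $A$ with irreducible characteristic polynomial, the exponent $d/2$ is known for prime $N$ \cite{GH2,Ke1}, and $d/4$ for all $N$ \cite{Ke1}.

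\subsection{The optimal rate}
Let $\kappa(N)$ be the largest integer whose cube divides $N$. Let $w(N)$ be the number of primes whose exponent in $N$ is not divisible by $3$. In dimension two our results read as follows.

\begin{theorem}\label{intro}
Let $A\in\SL_2(\Z)$ be hyperbolic and $f\in C^\infty(\T)$. For every $N\ge3$ and every Hecke eigenstate $\Psi\in\cH_N$,
\[
\Big|\cW_\Psi(f)-\int_\T f\Big|\le
\min\Big\{C_{f,\varepsilon}\,N^{\varepsilon}\sqrt{\frac{\kappa(N)}{N}}\,,\ \
C_f\,\frac{\sqrt{\log\log N}}{N^{1/3}}\Big\}.
\]
Let $f=\xi$ be a non-trivial character. Then the first bound is attained, up to $N^{o(1)}$, for every odd $N$, and the second is attained, up to a constant, for infinitely many $N$. If $N$ is prime to a fixed integer depending on $A$ and $\xi$, then
\begin{equation}\label{clean}
\frac{\sqrt{N\kappa(N)}}{|T_N|}\ \le\ \max_\Psi|\cW_\Psi(\xi)|\ \le\ 2^{w(N)}\,\frac{\sqrt{N\kappa(N)}}{|T_N|}.
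\end{equation}
\end{theorem}

For $N=p$, the upper bound in \eqref{clean} is the bound $2\sqrt p/|T_p|$ of \cite{GH1}. When $N$ is a cube, \eqref{clean} is an identity.

\subsection{Geometric approach}
The Hecke average of $\pi_N(\xi)$ is a sum of Heisenberg operators along a conic, and we estimate its operator norm. For $N=p^k$ we sort the states by their position in phase space modulo $p$. An arc of the conic acts on a given state only if its tangent line passes through a point determined by that position. A point off the conic lies on at most two tangents, and each contributes $p^{-k/2}$. A point on the conic lies on one tangent. After rescaling, its contribution is the original problem again, with a parabola for the conic and $k-3$ for $k$. This descent accounts for the cubes in Theorem \ref{intro}.

\subsection{Remarks}
\textbf{Remark 1: Earlier ideas.} The degenerate critical point behind the exponent $1/3$ was found by Kelmer \cite{Ke2}. For one-dimensional Hecke eigenspaces modulo a power of an unramified prime, his formulas express $\cW_\Psi(\xi)$ as a one-variable sum, to which estimates for mixed character sums (see \cite{CG}) can be applied. By working with operator norms we also cover multiple eigenspaces and ramified primes. Over $\R$, the exponent $1/3$ is that of oscillatory integral operators with two-sided folds \cite{MT,PS}. Appendix \ref{kernels} is a $p$-adic version of that estimate, based on H\"ormander's $TT^*$ argument \cite{Ho}. The reduction from dimension $2d$ to dimension two is the self-reducibility used in \cite{Ge,GH2,Ke1}.

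\medskip\noindent
\textbf{Remark 2: What is used and what is left.} The descent ends over a finite field, where we use the theorem of Gurevich and Hadani and Weil's bound for cubic sums. Apart from constants, our upper and lower bounds differ by a factor $2$ for each place at which $N$ has exponent $\equiv1\pmod 3$. Removing this factor is a Sato--Tate question over finite fields (compare \cite{KR2}), which we do not treat.

\subsection{Results}
\begin{enumerate}
\item \textbf{The rate for each $N$.} Theorem \ref{main} gives upper and lower bounds for every $A\in\Sp(2d,\Z)$ with distinct eigenvalues. In particular the exponent $1/2$ of \cite{KR1} holds along a sequence of odd $N$ if and only if $\kappa(N)=N^{o(1)}$. It holds for all cube-free $N$.
\item \textbf{The uniform rate.} Corollary \ref{uniform} replaces the exponent $d(f)/4$ of \cite[Theorem 3]{Ke1} by $d(f)/3$ and shows that this is optimal. So the exponent $d(f)/2$ suggested there fails in every dimension.
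\item \textbf{Arbitrary eigenstates.} If $d=1$ and the prime factors of $N$ lie in a fixed finite set, then \emph{all} eigenstates of $\rho_N(A)$ satisfy the sharp bound $O(N^{-1/3})$ (Corollary \ref{plane}). For powers of a split prime, the exponent in \cite{BS} is $1/4$.
\end{enumerate}

\subsection{Structure of the paper}
\textbf{Part I} (Sections \ref{classical}--\ref{hecke}) sets up the model and states the results. \textbf{Part II} (Section \ref{proof}) reduces the main theorem to a local one, and proves the latter by means of the Descent Lemma. \textbf{Part III} (Appendices \ref{kernels} and \ref{proofs}) contains the kernel estimates, the starting cases of the descent, and the proofs of the corollaries.

\section{Classical Torus}\label{classical}
Let $\T=\R^{2d}/\Z^{2d}$, with its Haar probability measure. Its lattice of characters $\Lambda=\Z^d\times\Z^d$ carries the form $\omega(\xi,\eta)=\xi_1\cdot\eta_2-\xi_2\cdot\eta_1$. Put $V=\Lambda\otimes\Q$ and $\Lambda_p=\Lambda\otimes\Z_p$. We describe automorphisms of $\T$ by their action on $\Lambda$. Throughout, $A\in\Sp(\Lambda)$ is a fixed element with \emph{distinct eigenvalues}.

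\subsection{The invariant quadratic form}
Put
\[
K=\Q[A+A^{-1}],\qquad J=A-A^{-1},\qquad \Delta=J^2\in K.
\]
The eigenvalues $\pm1$ of a symplectic matrix have even multiplicity, so they do not occur, and $\Delta$ is invertible. The algebra $K$ is a product of number fields of total degree $d$, and $V$ is free of rank one over $\Q[A]=K\oplus KJ$. Elements of $K$ are self-adjoint for $\omega$. Define $Q(\xi)\in K$ by requiring $\tr_{K/\Q}(cQ(\xi))=\omega(c\xi,J\xi)$ for all $c\in K$. Then
\begin{equation}\label{form}
\omega\big((a+bJ)\xi,(a'+b'J)\xi\big)=\tr_{K/\Q}\big((ab'-a'b)\,Q(\xi)\big)
\qquad(a,b,a',b'\in K).
\end{equation}
Let $K_\xi$ be the product of the factors of $K$ in which $Q(\xi)\ne0$, and put $d(\xi)=\dim_\Q K_\xi$. By \eqref{form}, $2d(\xi)$ is the rank of $\omega$ on $\Q[A]\xi$. If $A$ has no non-zero invariant isotropic subspace in $V$, then $2d(\xi)=\dim\Q[A]\xi$, as in \cite{Ke1}. If the characteristic polynomial is irreducible, then $d(\xi)=d$ for all $\xi\neq0$.

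\subsection{Places}
For a place $v$ of $K$ above $p$, write $K_v$, $O_v$, $q_v$ and $v(\cdot)$ for the completion, its integers, the size of the residue field and the normalized valuation. We have an orthogonal decomposition $V\otimes\Q_p=\bigoplus_{v|p}V_v$, and we write $\xi=\sum\xi_v$. The centralizer of $A$ in $\Sp(V\otimes\Q_p)$ is the product of conics
\begin{equation}\label{conics}
\prod_{v|p}\{a+bJ:\ a,b\in K_v,\ a^2-\Delta b^2=1\}.
\end{equation}
It preserves $Q$.

Let $\operatorname{disc}A$ be the discriminant of the characteristic polynomial, and suppose that $p\nmid 2\operatorname{disc}A$. Then each $K_v/\Q_p$ is unramified, $\Delta\in O_v^\times$, and $\Z_p[A]=\prod_vO_v[J]$ is a maximal order. Hence $\Lambda_p=\bigoplus\Lambda_v$ with $\Lambda_v$ free of rank one over $O_v[J]$. The form $Q$ is integral at $v$, and $\xi_v$ generates $\Lambda_v$ when $Q(\xi)\in O_v^\times$. We put $\epsilon_v=1$ if $\Delta$ is a square in $K_v$, and $\epsilon_v=-1$ otherwise.

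\section{Quantization of the Torus}\label{quant}
Let $\cH_N=L^2((\Z/N\Z)^d)$. For $\xi\in\Lambda$ put
\[
\pi_N(\xi)\Psi(y)=\exp\Big(2\pi i\,\frac{(1+N^2)\,\xi_1\cdot\xi_2+2\,\xi_2\cdot y}{2N}\Big)\Psi(y+\xi_1),
\]
and for $f\in C^\infty(\T)$ put $\pi_N(f)=\sum_\xi\hat f(\xi)\pi_N(\xi)$. These are the twisted operators of \cite{Ke1}. The operators of \cite{KR1} differ from them by the signs $(-1)^{N\xi_1\cdot\xi_2}$, which do not affect estimates made one character at a time.

Let $\bar N=N$ for odd $N$ and $\bar N=2N$ for even $N$. Then $\pi_N(\xi)$ depends only on $\xi$ modulo $\bar N$. For each $B\in\Sp(\Lambda/\bar N\Lambda)$ there is a unitary operator $\rho_N(B)$, unique up to a scalar, that satisfies the Egorov identity
\[
\rho_N(B)\pi_N(\xi)\rho_N(B)^{-1}=\pi_N(B\xi);
\]
see \cite[\S1.1]{Ke1}. The choice of scalars plays no role below.

\section{Hecke Quantum Unique Ergodicity}\label{hecke}
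\subsection{Hecke theory}
For each prime $p$ fix a compact open subgroup $\bT_p$ of \eqref{conics} that preserves $\Lambda_p$. We require $\bT_p$ to be the full stabilizer of $\Lambda_p$ for all but finitely many $p$. The \emph{Hecke group} $T_N$ is the image of $\prod_p\bT_p$ in $\Sp(\Lambda/\bar N\Lambda)$. A \emph{Hecke eigenstate} is a unit joint eigenvector of the $\rho_N(B)$, $B\in T_N$.

Call $p$ \emph{good} if $p\nmid6\operatorname{disc}A$ and $\bT_p$ is the full stabilizer, and \emph{bad} otherwise. For good $p$ we have $\bT_p=\prod\bT_v$, where $\bT_v$ is the group of $O_v$-points of the conic. If all prime factors of $N$ are good, $T_N$ is the whole centralizer of $A$ modulo $N$. The Hecke groups of \cite{KR1,Ke1} consist of norm-one elements subject to fixed congruence conditions. They contain $T_N$ for suitable $\bT_p$, and equal it when $N$ is prime to a fixed integer.

As in \cite{GH1}, we study the averaged operator. Put
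\[
\Av_N(X)=\frac1{|T_N|}\sum_{B\in T_N}\rho_N(B)X\rho_N(B)^{-1},\qquad
\D_N(f)=\Big\|\Av_N(\pi_N(f))-\int_\T f\,\Big\|.
\]
Every Hecke eigenstate satisfies $|\cW_\Psi(f)-\int f|\le\D_N(f)$. Conversely, suppose that the $\rho_N(B)$ commute. Then $\Av_N(\pi_N(f))$ preserves their joint eigenspaces. The numerical radius of an operator is at least half its norm, so some Hecke eigenstate has $|\cW_\Psi(f)-\int f|\ge\frac12\D_N(f)$. The factor $\frac12$ can be dropped if the average is self-adjoint, for instance if $f=\xi$ and $-I\in T_N$.

The $\rho_N(B)$ do commute when $N$ is odd. Indeed, conjugation by $\rho_N(B)$ permutes the basis $\pi_N(\eta)$, $\eta\in\Lambda/N\Lambda$, so $|\Tr\rho_N(B)|^2$ is the number of fixed points of $B$ and is positive. Taking traces in $\rho_N(B')\rho_N(B)\rho_N(B')^{-1}=c\,\rho_N(B)$ gives $c=1$. For even $N$ they commute under the congruence conditions of \cite{KR1,Ke1}.

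\subsection{The main theorem}
Let $\xi\in\Lambda$ be non-zero. Consider the places $v$ of $K_\xi$ that lie above good primes dividing $N$. For $i=1,2$ let $w_i$ be the number of them with $v(N)\equiv i\pmod 3$. With $v$ running over all these places, put
\[
\lambda_\xi(N)=\prod_v\Big(1-\frac{\epsilon_v}{q_v}\Big)^{-1},\qquad
R_N(\xi)=\lambda_\xi(N)\Big(\frac{\kappa(N)}N\Big)^{d(\xi)/2}.
\]
All constants may depend on $A$ and on the groups $\bT_p$; other dependence is indicated.

\begin{theorem}[Optimal rate]\label{main}
Let $N\ge1$ and $0\ne\xi\in\Lambda$.
\begin{enumerate}
\item We have $\D_N(\xi)\le C\,|\xi|^{2d}\,2^{w_1+w_2}R_N(\xi)$.
\item If $N$ is odd or $\xi\in2\Lambda$, then $\D_N(\xi)\ge c_\xi\,2^{w_2}R_N(\xi)$ with $c_\xi>0$.
\item If all prime factors of $N$ are good, and $Q(\xi)$ is a unit at all places of $K_\xi$ above them, then $R_N(\xi)\le\D_N(\xi)\le2^{w_1+w_2}R_N(\xi)$.
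\end{enumerate}
\end{theorem}

The parity condition in (2) cannot be dropped. Take $A=\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$, $\xi=(1,0)$, and $N$ a large power of $2$. Then $\exp(NJ/2)\in\bT_2$ changes the sign of $\pi_N(\xi)$, because $\omega(\xi,J\xi/2)$ is odd. So $\D_N(\xi)=0$.

For good $p$ let $a_p=\sum\epsilon_v$, summed over the places of $K_\xi$ with $q_v=p$. This number depends only on the Frobenius class of $p$ in the splitting field of the characteristic polynomial. Let $\beta(\xi)$ be the mean value of $\max(a_p,0)$ over the primes. For non-constant $f$ put $d(f)=\min\{d(\xi):\xi\ne0,\ \hat f(\xi)\neq0\}$.

\begin{corollary}[Uniform rate]\label{uniform}
For $N\ge3$ and $\xi\neq0$,
\[
\D_N(\xi)\le C\,|\xi|^{2d}\,N^{-d(\xi)/3}(\log\log N)^{\beta(\xi)},
\]
and for each $\xi$ this order of magnitude is attained for infinitely many odd $N$. For non-constant smooth $f$,
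\[
\D_N(f)\le C_{f,\varepsilon}N^\varepsilon(\kappa(N)/N)^{d(f)/2}\le C_{f,\varepsilon}N^{-d(f)/3+\varepsilon}.
\]
\end{corollary}

\begin{corollary}[The two-dimensional torus]\label{plane}
Let $d=1$, let $A$ be hyperbolic, and let $f$ be smooth.
\begin{enumerate}
\item For $N\geq3$ we have $\D_N(f)\le C_fN^{-1/3}(\log\log N)^{1/2}$. This order is attained for infinitely many odd $N$ whenever $\sum_{Q(\xi)=\nu}\hat f(\xi)\ne0$ for some $\nu\ne0$.
\item Let $\Sigma$ be a finite set of primes, and let all prime factors of $N$ lie in $\Sigma$. Then every unit eigenvector $\Psi$ of $\rho_N(A)$ satisfies $|\cW_\Psi(f)-\int f|\le C_{f,\Sigma}N^{-1/3}$. For $f$ a non-trivial character this order is attained for every such odd $N$.
\end{enumerate}
\end{corollary}

The corollaries are proved in Appendix \ref{corproofs}. Theorem \ref{intro} follows from them and from Theorem \ref{main}. For \eqref{clean}, note that $|T_N|=N/\lambda_\xi(N)$ when $d=1$ and all prime factors of $N$ are good.

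\section{Proof of the Optimal Rate}\label{proof}
\subsection{Preparation stage}
\textbf{Step 1. One prime at a time.} Let $\psi_p$ be the standard character of $\Q_p$, so that $\exp(2\pi ir)=\prod_p\psi_p(r)$ for $r\in\Q$. For $p\mid N$ and $\eta\in V\otimes\Q_p$ define an operator on $L^2(\Q_p^d)$ by
\[
\Pi^{(p)}(\eta)\phi(y)=\psi_p\big(\eta_2\cdot(y+\tfrac12\eta_1)/N\big)\,\phi(y+\eta_1).
\]
Then $\Pi^{(p)}(\eta)\Pi^{(p)}(\eta')=\psi_p(\omega(\eta,\eta')/2N)\,\Pi^{(p)}(\eta+\eta')$. For $\eta\in\Lambda_p$, let $\pi^{(p)}(\eta)$ be the restriction of $\Pi^{(p)}(\eta)$ to the invariant subspace $L^2(\Z_p^d/N\Z_p^d)$. This restriction is the identity if $\eta\in N\Lambda_p$, and it has trace zero otherwise. The Chinese remainder theorem gives $\pi_N=\bigotimes_{p|N}\pi^{(p)}$. Therefore, with $dt$ the Haar probability measure,
\begin{equation}\label{product}
\D_N(\xi)=\prod_{p|N}\D^{(p)},\qquad \D^{(p)}=\Big\|\int_{\bT_p}\pi^{(p)}(t\xi)\,dt\Big\|.
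\end{equation}

\step{Step 2. The local setting.} Let $F$ be a finite extension of $\Q_p$, with integers $O$, maximal ideal $\fp=\varpi O$, valuation $v$ and residue field $\Fq$. Normalize $|\varpi|=q^{-1}$ and $\operatorname{vol}(O)=1$. Put $L=O^2$ and $[(a,b),(a',b')]=ab'-a'b$.

A non-trivial additive character $\psi$ of $F$ has \emph{level} $k$ if $\fp^k$ is the largest fractional ideal on which it is trivial. A \emph{$\psi$-representation} is a strongly continuous map $\Pi$ from $F^2$ to the unitary operators on a Hilbert space $\cH\neq0$ such that
\[
\Pi(u)\Pi(u')=\psi(\tfrac12[u,u'])\,\Pi(u+u').
\]
We will often use the consequence
\begin{equation}\label{midpoint}
\Pi(\eta+u)=\Pi(\eta/2)\,\Pi(u)\,\Pi(\eta/2),
\end{equation}
which holds for $\Pi^{(p)}$ as well. By the Stone--von Neumann theorem \cite{Ma}, every $\psi$-representation is a direct sum of copies of the Schr\"odinger representation on $L^2(F)$,
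\begin{equation}\label{schr}
\Pi(a,b)\phi(x)=\psi\big(b(x+a/2)\big)\,\phi(x+a).
\end{equation}

For odd $p$ and $k\ge0$, let $\cH^0$ be the subspace fixed by $\Pi(\fp^kL)$. It is preserved by $\Pi(L)$. In the model \eqref{schr} it is $L^2(O/\fp^k)$, the irreducible Heisenberg representation of $L/\fp^kL$. If $M$ is an integral of operators $\Pi(u)$ with $u\in L$, we write $\|M\|_0$ for its norm on $\cH^0$.

Given $\Delta\in F^\times$, identify $(a,b)$ with $a+bJ$, where $J^2=\Delta$. Multiplication by a point of the conic $a^2-\Delta b^2=1$ preserves $[\,,]$. For a compact open subgroup $\bT$ of this conic put
\[
M_\bT=\int_\bT\Pi(t)\,dt.
\]

\step{Step 3. One place at a time.} Put $\nu=Q(\xi)$, and let $v\mid p$ be a place of $K_\xi$. By \eqref{form}, the map $(a,b)\mapsto\Pi^{(p)}((a+bJ)\xi_v)$ is a $\psi_v$-representation of $K_v^2$, where $\psi_v(x)=\psi_p(\tr_{K_v/\Q_p}(\nu x)/N)$. With $\mathfrak d_v$ the different of $K_v$, the level of $\psi_v$ is
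\begin{equation}\label{level}
k_v=v(N)-v(\nu)-v(\mathfrak d_v).
\end{equation}
So our task is to estimate $M_\bT$. For $k\geq0$ put
\[
\mu_k=q^{-(k-\lfloor k/3\rfloor)/2},\qquad
(\theta_k^-,\theta_k^+)=
\begin{cases}
(1,1),&k\equiv0\pmod3,\\
(1,2),&k\equiv1\pmod3,\\
(2\cos\frac{\pi}{p-1},\,2),&k\equiv2\pmod3.
\end{cases}
\]

\begin{theorem}[Optimal rate, restated at a good place]\label{good}
Let $p\ge5$ and $\Delta\in O^\times$, and let $\bT$ be the group of $O$-points of the conic. Put $\epsilon=1$ if $\Delta$ is a square and $\epsilon=-1$ otherwise. If $\psi$ has level $k\ge1$, then
\[
\frac{\theta^-_k\mu_k}{1-\epsilon/q}\le\|M_\bT\|_0\le\|M_\bT\|\le\frac{\theta^+_k\mu_k}{1-\epsilon/q}.
\]
\end{theorem}

\begin{theorem}[Arbitrary place]\label{bad}
For all $F$, $\Delta$ and $\bT$ there is a constant $C$ such that $\|M_\bT\|\le Cq^{-k/3}$ for every $\psi$, where $k$ is the level of $\psi$.
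\end{theorem}

Theorem \ref{good} is proved in Sections \ref{geom}--\ref{descentproof}, and Theorem \ref{bad} in Appendix \ref{kernels}.

\subsection{From the local theorems to Theorem \ref{main}}
\textbf{Upper bound.} Replacing $\pi^{(p)}$ by $\Pi^{(p)}$ in \eqref{product} can only increase the norm. For bad $p$, fix compact open subgroups $\bT_v$ with $\prod\bT_v\subset\bT_p$. Split $\bT_p$ into cosets of $\prod\bT_v$; replacing $\xi$ by $t_0\xi$ does not change $\nu$. The spaces $V_v$ are orthogonal, so the integral over a coset is a product of integrals over the $\bT_v$. Bounding by $1$ the factors with $\nu_v=0$, we get for every $p\mid N$
\[
\D^{(p)}\le\prod_{v|p,\ \nu_v\ne0}\|M_{\bT_v}\|,
\]
where the factor at $v$ is formed with $\psi_v$. Put $r_v=\max(v(\nu),0)$.

For bad $p$, Theorem \ref{bad} and \eqref{level} give $\|M_{\bT_v}\|\ll q_v^{r_v}q_v^{-v(N)/3}$. For good $p$, write $k=v(N)$ and $r=r_v$, so that $k_v=k-r$. We claim that
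\[
\|M_{\bT_v}\|\le q_v^{\,r}\,\frac{\theta_k^+\mu_k}{1-\epsilon_v/q_v}.
\]
For $r=0$ this is Theorem \ref{good}. For $1\le r<k$ it follows from that theorem, since $\mu_{k-r}\le q_v^{r/2}\mu_k$ and $\theta^+_{k-r}\le q_v^{1/2}$. For $r\ge k$ the right side is at least $1$.

Let $p^k\,\|\,N$, and let $v$ run over the places of $K_\xi$ above $p$. For good $p$ the product of the $\mu_k$ is $(\kappa(p^k)/p^k)^{d(\xi)/2}$. For bad $p$ the product of the $q_v^{-v(N)/3}$ is $p^{-kd(\xi)/3}$, which is the same up to a bounded factor. Finally, $Q$ is a quadratic form with bounded denominators on $\Lambda$, so taking the norm from $K_\xi$ to $\Q$ gives $\prod_vq_v^{r_v}\ll|\xi|^{2d}$. This proves (1), and the upper bound in (3).

\step{Lower bound.} Call $p$ \emph{exceptional} if it is bad, or if $\nu$ is a non-unit at some place of $K_\xi$ above $p$. There are finitely many exceptional primes.

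Let $p\mid N$ be non-exceptional. By the Stone--von Neumann theorem for finite groups, $\pi^{(p)}$ is the tensor product of the irreducible Heisenberg representations $\pi_v$ of the groups $\Lambda_v/N\Lambda_v$. Thus $\D^{(p)}$ is the product of the norms of $\int_{\bT_v}\pi_v(t\xi_v)\,dt$. If $\nu_v\ne0$, then $\xi_v$ generates $\Lambda_v$, and this norm is $\|M_{\bT_v}\|_0$ at level $v(N)$. If $\nu_v=0$, the orbit of $\xi_v$ lies in the isotropic subgroup $O_v[J]\xi_v$. This subgroup has a non-zero fixed vector, so the norm is $1$. Theorem \ref{good} now gives the lower bound in (3), since $\theta_k^-\ge1$.

The product $\prod_{p\ge5}\cos\frac\pi{p-1}$ converges to a positive number. So for (2) it remains to show, for each exceptional $p$, that
\begin{equation}\label{exceptional}
\D^{(p)}\gg_\xi p^{-kd(\xi)/3}\qquad(p^k\,\|\,N).
\end{equation}

\begin{lemma}[Test operator]\label{test}
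Let $p\mid N$ and $\xi_0\in2\Lambda_p$. Let $U$ be a subgroup with $N\Lambda_p\subset U\subset\Lambda_p$ and $\omega(U,U)\subset2N\Z_p$. There is an operator $\varrho$ of trace norm one such that, for $\eta\in\Lambda_p$, the trace $\Tr(\pi^{(p)}(\eta)\varrho)$ is $1$ if $\eta\in\xi_0+U$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Write $\pi=\pi^{(p)}$. Its restriction to $U$ is a representation, so its average $P$ over $U$ is an orthogonal projector. The traces given in Step 1 show that $\Tr P>0$ and that $\Tr(\pi(\eta)P)=0$ for $\eta\notin U$. For $\eta\in U$ we have $\pi(\eta)P=P$. By \eqref{midpoint}, we may take $\varrho=\pi(-\xi_0/2)P\pi(-\xi_0/2)/\Tr P$.
\end{proof}

The hypothesis in (2) ensures that $\xi\in2\Lambda_p$ for all $p\mid N$. Put $n=\lceil k/3\rceil$ and $U=N\Lambda_p+U_0$, where
\[
U_0=p^{n_0}\Big(\sum_{\nu_v\ne0}(p^{n}O_vJ+p^{2n}O_v)\,\xi_v+\sum_{\nu_v=0}(O_vJ+O_v)\,\xi_v\Big).
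\]
For $n_0$ large and independent of $k$, we have $U_0\subset2\Lambda_p$ and, by \eqref{form}, $\omega(U_0,U_0)\subset2p^{3n}\Z_p$. So Lemma \ref{test} applies with $\xi_0=\xi$, and gives
\[
\D^{(p)}\ge\operatorname{vol}\{t\in\bT_p:\ t\xi-\xi\in U\}.
\]
Consider $t_v=\sqrt{1+\Delta s_v^2}+s_vJ$, with $s_v\in p^{n+n_1}O_v$ if $\nu_v\ne0$, and $s_v\in p^{n_1}O_v$ otherwise. For $n_1$ large and independent of $k$, all these $t$ lie in the set above. They have measure $\gg_\xi p^{-nd(\xi)}$, which proves \eqref{exceptional}.\hfill$\square$

\subsection{Geometric statement}\label{geom}
In the rest of this section $p\ge5$. A bar denotes reduction modulo $\fp$. We prove Theorem \ref{good} for a class of curves that is stable under rescaling.

\begin{definition}
Let $\bar C\subset\Fq^2$ be a central conic $a^2-\bar\Delta b^2=1$ or a parabola $b=\bar ca^2$, where $\bar\Delta,\bar c\ne0$. A \emph{curve} $\cC$ over $\bar C$ consists of one arc
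\[
\gamma(s)=\eta+se_1+g(s)e_2,\qquad s\in\fp,
\]
for each point of $\bar C$. Here $\eta\in L$ lifts that point, $e_1,e_2\in L$ satisfy $[e_1,e_2]=1$, the vector $\bar e_1$ is tangent to $\bar C$ at $\bar\eta$, and $g\in s^2\,O[[s]]^\times$. We put
\[
M_\gamma=\int_\fp\Pi(\gamma(s))\,ds,\qquad M=\sum_\gamma M_\gamma.
\]
\end{definition}

The group $\bT$ of Theorem \ref{good} is such a curve. Lift each of the $q-\epsilon$ points of $\bar C$ to $\eta\in\bT$, and take $e_1=\eta J$, $e_2=-\eta$ and $g(s)=1-\sqrt{1+\Delta s^2}$. The measure $ds$ is a Haar measure on $\bT$, so $M=(1-\epsilon/q)M_\bT$.

Every arc gives rise to a new curve. Put
\[
G(s)=\varpi^{-2}g(\varpi s),\qquad \Pi'(a,b)=\Pi(\varpi ae_1+\varpi^2be_2).
\]
Then $\Pi'$ is a $\psi'$-representation for $\psi'(x)=\psi(\varpi^3x)$, which has level $k-3$. Also $G\equiv cs^2\pmod\varpi$ with $c$ a unit. Taylor expansion at representatives $s_0$ of $O/\fp$, with the frame $(1,G'(s_0))$, $(0,1)$, shows that the graph of $G$ on $O$ is a curve over a parabola. Its operator is $M'_\gamma=\int_O\Pi'(s,G(s))\,ds$. By \eqref{midpoint},
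\begin{equation}\label{rescale}
M_\gamma=\Pi(\eta/2)\,S_\gamma\,\Pi(\eta/2),\qquad
S_\gamma=\int_\fp\Pi(se_1+g(s)e_2)\,ds=q^{-1}M'_\gamma.
\end{equation}

\begin{lemma}[Descent Lemma]\label{descent}
Let $\cC$ be a curve and let $\psi$ have level $k$.
\begin{enumerate}
\item If $k\ge2$, then $\|M\|\le\max\big(2q^{-k/2},\ q^{-1}\max_\gamma\|M'_\gamma\|\big)$.
\item If $k\ge3$, then $\|M\|_0\ge q^{-1}\|M'_\gamma\|_0$ for every arc $\gamma$, where the last norm refers to $\Pi'$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Low levels]\label{low}
For every curve, $q^{-1/2}\le\|M\|_0\le\|M\|\le2q^{-1/2}$ at level $1$, and $\|M\|_0\ge2q^{-1}\cos\frac\pi{p-1}$ at level $2$.
\end{lemma}

Lemma \ref{low} is proved in Appendix \ref{lowproof}. The two lemmas imply Theorem \ref{good}, as follows. A curve over a parabola has total mass $1$. So it satisfies $\|M\|\le1$ at every level, and $\|M\|_0=1$ at level $0$. We claim that
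\[
\theta_k^-\mu_k\le\|M\|_0\le\|M\|\le\theta_k^+\mu_k
\]
for every curve and every $k\ge1$. For $k=1$ this is Lemma \ref{low}. For $k=2$ it follows from Lemmas \ref{low} and \ref{descent}(1). For $k\ge3$ it follows by induction from Lemma \ref{descent}, because $\mu_k=q^{-1}\mu_{k-3}$ and $2q^{-k/2}\le\mu_k$.

\subsection{Proof of the Descent Lemma}\label{descentproof}
We allow $k=1$ in Steps 1--3, for use in the Appendix.

\step{Step 1. Position in phase space.} Put $j=\max(k-1,1)$ and $L_0=\fp^{k-j}L$. Thus $L_0=\fp L$ for $k\ge2$, and $L_0=L$ for $k=1$. Since $2j\ge k$, the restriction of $\Pi$ to $\fp^jL$ is a representation of a compact abelian group. Hence
\[
\cH=\bigoplus_{z\in F^2/L_0}\cH_z,\qquad
\cH_z=\{\phi:\ \Pi(u)\phi=\psi([u,z])\phi\ \text{ for all }u\in\fp^jL\}.
\]
We have $\Pi(\eta)\cH_z=\cH_{z+\eta}$. So $S_\gamma$ preserves each $\cH_m$. By \eqref{rescale}, $M_\gamma$ maps $\cH_z$ to $\cH_{z+\eta}$, and this \emph{block} has the same norm as $S_\gamma$ on $\cH_m$, where
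\[
m=z+\eta/2=m_1e_1+m_2e_2.
\]

\step{Step 2. Vanishing.} \emph{If $m\notin L_0$ and $|m_2|\ge|m_1|$, then $S_\gamma$ vanishes on $\cH_m$.}

Put $u(s)=se_1+g(s)e_2$, and let $h\in m_2^{-1}\fp^{k-1}$. Since $v(m_2)\le k-j-1$, we have $h\in\fp^j$. Write $u(s+h)=u(s)+\delta$. Then $\delta=he_1+h'e_2$ with $h'\in h\fp$. Consequently
\[
[u(s),\delta]\in\fp^{j+1}\subset\fp^k,\qquad[\delta,m]=hm_2-h'm_1\equiv hm_2\pmod{\fp^k}.
\]
So $\Pi(u(s+h))=\psi(hm_2)\Pi(u(s))$ on $\cH_m$. Integrating gives $S_\gamma=\psi(hm_2)S_\gamma$ on $\cH_m$. As $hm_2$ ranges over $\fp^{k-1}$, on which $\psi$ is non-trivial, the claim follows.

\step{Step 3. Tangent lines.} Let $k\geq2$, or let $k=1$ and $z\notin L$. Put $y=-2z$, so that $2m=\eta-y$. Let $\bar y\in\mathbb P^2(\Fq)$ be the reduction of the point $(y:1)$; it lies at infinity if $y\notin L$. By Step 2, a non-zero block has $m\in L_0$ or $|m_2|<|m_1|$. In either case \emph{the tangent to $\bar C$ at $\bar\eta$ passes through $\bar y$.} For the target $z'=z+\eta$ we have $2m=2z'-\eta$, so the same holds with $y'=2z'$ in place of $y$.

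In odd characteristic, at most two tangents to a smooth projective conic pass through a given point, and only one passes through a point of the conic. So at most two arcs give a non-zero block with a given source $\cH_z$, and at most two with a given target $\cH_{z'}$.

Now let $k\ge2$, and call a block \emph{singular} if $m\in\fp L$. In this case $\bar y=\bar y'=\bar\eta$ lies on $\bar C$. So no other non-zero block shares its source or its target.

\step{Step 4. Non-singular blocks.} \emph{For $k\geq2$, these have norm at most $q^{-k/2}$.}

By Step 2 we may assume $|m_1|>|m_2|$, and then $|m_1|\ge1$. Realize $\Pi'$ as a sum of copies of \eqref{schr}. The operator $\Pi'(0,b)$ is multiplication by $\psi(\varpi^3bx)$. For $\varpi^2b\in\fp^{k-1}$ it acts on $\cH_m$ as the scalar $\psi(-\varpi^2bm_1)$. So the functions in $\cH_m$ are supported on $x_0+O$, where $x_0=-m_1/\varpi$. On this ball $M'_\gamma$ has the kernel $\psi'(\frac12(x+y)G(y-x))$. Apply Lemma \ref{box} with $y_0=x_0$, $n=0$, $l=k-3$ and $v(x_0+y_0)\le-1$. It gives $\|S_\gamma|_{\cH_m}\|\le q^{-1}q^{(2-k)/2}=q^{-k/2}$.

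\step{Step 5. Conclusion.} By Step 3, $M$ is the orthogonal direct sum of its singular blocks and of an operator with at most two non-zero blocks in each row and each column. By Step 4 and Schur's test, the latter has norm at most $2q^{-k/2}$. By \eqref{rescale}, a singular block has norm at most $q^{-1}\|M'_\gamma\|$. This proves (1).

For (2), let $\phi$ be fixed by $\Pi'(\fp^{k-3}L)=\Pi(\fp^{k-2}e_1+\fp^{k-1}e_2)$. Then $\phi$ is fixed by $\Pi(\fp^{k-1}L)$, so $\Pi(-\eta/2)\phi\in\cH_{-\eta/2}\subset\cH^0$. Only the arc $\gamma$ acts on $\cH_{-\eta/2}$. Hence
\[
M\,\Pi(-\eta/2)\phi=q^{-1}\,\Pi(\eta/2)M'_\gamma\phi,
\]
which proves (2).\hfill$\square$

\appendix
\section{Oscillatory Kernels}\label{kernels}
In this appendix $p$ is arbitrary. Call a power series \emph{restricted} if its coefficients lie in $O$ and tend to zero. Let $G$ be a restricted series with $G\equiv cs^2\pmod{2\varpi}$ coefficientwise, where $c\in O^\times$. Let $\psi$ have level $l$. In the model \eqref{schr}, the operator $\int_O\Pi(s,G(s))\,ds$ has the kernel
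\begin{equation}\label{kernel}
\psi\big(\tfrac12(x+y)G(y-x)\big),\qquad y-x\in O.
\end{equation}

\begin{lemma}\label{box}
Let $y_0-x_0\in O$ and $u=x_0+y_0\neq0$. Let $n\ge0$ and $n>v(2u)$. The restriction of the kernel \eqref{kernel} to the box $(x_0+\fp^n)\times(y_0+\fp^n)$ defines an operator of norm at most $q^{(v(u)-l)/2}$.
\end{lemma}

\begin{proof}
Write $x=x_0+\varpi^nX$, $y=y_0+\varpi^nY$ and $G(y_0-x_0+s)=\sum G_is^i$. Then $G_2$ is a unit, and $G_i\in2\varpi O$ for $i\ge3$. The phase is
\[
\tfrac12\big(u+\varpi^n(X+Y)\big)\sum_{i\geq0}G_i\varpi^{ni}(Y-X)^i.
\]
The terms $i=0,1$ give a function of $X$ plus a function of $Y$. Such functions do not affect the norm. Since $\varpi^n/u\in2\varpi O$, the other terms sum to $\frac12uG_2\varpi^{2n}((Y-X)^2+2\varpi H_0)$ with $H_0(X,Y)$ restricted. So the norm is $q^{-n}\|B\|$, where $B$ acts on $L^2(O)$ with kernel
\[
\psi_1\big(XY-\varpi H_0(X,Y)\big),\qquad\psi_1(x)=\psi(-uG_2\varpi^{2n}x).
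\]
The level of $\psi_1$ is $l_1=l-2n-v(u)$. The kernel of $BB^*$ is
\[
\int_O\psi_1\big((X-X')(Y+\varpi H_1(X,X',Y))\big)\,dY
\]
with $H_1$ restricted. The map $Y\mapsto Y+\varpi H_1$ is an isometry of $O$ onto itself, so it preserves measure. Hence this kernel is the indicator function of $X-X'\in\fp^{l_1}$, and $\|B\|^2\le q^{-l_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad}]
\textbf{Step 1.} \emph{The operator \eqref{kernel} has norm at most $C_Fq^{-l/3}$.} We may assume $l\ge1$. Put $j_0=\lceil l/3\rceil$, and split the kernel according to $v(x+y)$.

By Schur's test, the part $v(x+y)\ge j_0$ has norm at most $q^{-j_0}$. For $0\le j<j_0$, the part $v(x+y)=j$ is a union of boxes with $n=j+v(2)+1$. The part $v(x+y)<0$ is a union of boxes with $n=v(2)$. In each of these parts there are at most $q^{v(2)+1}$ boxes in any row or column. By Lemma \ref{box} the total norm is at most
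\[
q^{-j_0}+q^{v(2)+1}\sum_{j=-1}^{j_0-1}q^{(j-l)/2}\le C_Fq^{-l/3}.
\]

\step{Step 2.} Fix $r$ so large that the points $\sqrt{1+\Delta s^2}+sJ$, $s\in\fp^r$, form a subgroup of $\bT$ with Haar measure $ds$, and that
\[
G(s)=\frac{\sqrt{1+\Delta\varpi^{2r}s^2}-1}{\frac12\Delta\varpi^{2r}}
\]
is restricted and congruent to $s^2$ modulo $2\varpi$. For $t_0\in\bT$, the map $u\mapsto\Pi(t_0u)$ is again a $\psi$-representation. So it suffices to bound the average of $\Pi$ over this subgroup. By \eqref{midpoint} with $\eta=1$, that average has the same norm as $\int_O\Pi'(s,G(s))\,ds$, where
\[
\Pi'(a,b)=\Pi\big(\varpi^raJ+\tfrac12\Delta\varpi^{2r}b\big).
\]
This is a representation for the character $\psi(-\frac12\Delta\varpi^{3r}x)$, whose level is $k+O(1)$. Step 1 completes the proof.
\end{proof}

\section{Proofs Section}\label{proofs}
\subsection{Proof of Lemma \ref{low}}\label{lowproof}
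We may take $\Pi$ irreducible.

\step{Step 1. Level one: reduction to $\Fq$.} Here $M$ preserves each $\cH_z$, $z\in F^2/L$. If $z\notin L$, at most two arcs act on $\cH_z$, by Step 3 of Section \ref{descentproof}. So $M$ has norm at most $2/q$ there. On the remaining space $\cH^0=L^2(\Fq)$ we have $M=q^{-1}X$, where
\[
X=\sum_{\eta\in\bar C}\pi(\eta)
\]
and $\pi$ is the Heisenberg representation of $\Fq^2$, given by \eqref{schr}. We must show that $\sqrt q\le\|X\|\le2\sqrt q$.

\step{Step 2. Level one: lower bound.} The $\pi(\eta)$ are orthonormal for the normalized trace $\tau$. Hence $\|X\|^2\ge\tau(X^*X)=n$, where $n=|\bar C|$. This suffices unless $\bar C$ is a hyperbola and $n=q-1$. In that case $X=X^*$. The coefficient of $\pi(0)$ in $X^2$ is $n$. The coefficient of $\pi(2\eta)$ is $1$ for each $\eta\in\bar C$, because a line meets $\bar C$ in at most two points. So $\|X\|^2\ge\tau(X^4)/\tau(X^2)\ge(n^2+n)/n=q$.

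\step{Step 3. Level one: upper bound.} For the parabola, $X$ has the kernel $\psi(\frac{\bar c}2(x+y)(y-x)^2)$, and
\[
(x+y)(y-x)^2=\tfrac43(x^3+y^3)-\tfrac13(x+y)^3.
\]
Up to unitary factors, $X$ is therefore convolution with $\psi(-\bar cx^3/6)$. Its norm is
\[
\max_{b\in\Fq}\Big|\sum_{x\in\Fq}\psi(-\bar cx^3/6+bx)\Big|,
\]
which is at most $2\sqrt q$ by Weil's bound \cite{We}, since $p\geq5$.

A central conic $\bar C$ acts on $\Fq^2$ as a maximal torus $T\subset\SL_2(\Fq)$, and it is the orbit of the vector $\xi=(1,0)$, which is not an eigenvector of $T$. We use the following result, proved in \cite{GH1} for $q=p$ and in \cite{GH2} for general $q$.

\begin{quote}
\emph{Let $\rho$ be the Weil representation of $\SL_2(\Fq)$, let $T$ be a maximal torus, and let $\xi\neq0$ not be an eigenvector of $T$. For every character $\chi$ of $T$,
\[
\Big|\sum_{t\in T}\chi(t)\Tr(\rho(t)\pi(\xi))\Big|\le2\sqrt q.
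\]
Each character of $T$ occurs in $\rho$ at most once, except that the quadratic character of a split torus occurs twice.}
\end{quote}

The operator $X$ commutes with $\rho(T)$. Its eigenvalue on a one-dimensional eigenspace of $T$ is one of these sums.

It remains to treat the two-dimensional eigenspace. Choose symplectic coordinates in which $T$ is diagonal and $\bar C$ is $ab=2c$. Then $X$ has the kernel $\psi(c\frac{x+y}{y-x})$ for $x\ne y$, and $0$ on the diagonal. The eigenspace has the orthonormal basis $\delta_0$, $(q-1)^{-1/2}1_{\Fq^\times}$. In this basis the diagonal entries of $X$ are $0$ and $-\psi(c)-\psi(-c)$, and the other two entries have modulus $\sqrt{q-1}$. So the norm there is at most $\sqrt{q-1}+2\le2\sqrt q$.

\step{Step 4. Level two.} Now $\cH^0=\bigoplus_{z\in L/\fp L}\cH_z$, and each $\cH_z$ is a line. For $m\in L$, the operator $S_\gamma$ acts on $\cH_m$ as the scalar $\int_\fp\psi(sm_2)\,ds$. This is $q^{-1}$ if $m_2\in\fp$, and $0$ otherwise.

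Index the columns of the matrix of $M$ by $y=-2\bar z$, and its rows by $y'=2\bar z'$. Call $y,y'\in\Fq^2$ \emph{adjacent} if their midpoint $\eta$ lies on $\bar C$ and both lie on the tangent at $\eta$. The entry $(y',y)$ has modulus $q^{-1}$ if $y$ and $y'$ are adjacent, and is zero otherwise. Each point has at most two neighbours. For $i\in\Z$ put
\[
y_i=\big(i+\tfrac12,\ \bar c\,i(i+1)\big)\qquad\text{or}\qquad y_i=\frac{2t^{i+1}}{1+t}\in\Fq[J].
\]
The first formula is for the parabola. The second is for a central conic, with $t$ a generator of the cyclic group $\bar C$. The midpoint of $y_{i-1}$ and $y_i$ is $(i,\bar ci^2)$, respectively $t^i$. Their difference is a multiple of $(1,2\bar ci)$, respectively of $t^iJ$. So they are adjacent.

The period of the sequence is $p$, respectively $|\bar C|$, and so is at least $p-1$. Hence $y_1,\dots,y_{p-2}$ form an induced path. Take the columns with odd $i$ and the rows with even $i$. The phases of the entries can be removed along the path, so this submatrix has norm $q^{-1}$ times the largest eigenvalue of a path on $p-2$ vertices. That eigenvalue is $2\cos\frac\pi{p-1}$.\hfill$\square$

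\subsection{Proofs of the corollaries}\label{corproofs}
\begin{proof}[Proof of Corollary \ref{uniform}]
If $3\nmid k$, then $(\kappa(p^k)/p^k)^{1/2}\le p^{-k/3}p^{-1/6}$. Since $2p^{-1/6}\le1$ for $p\ge64$, we get
\[
2^{w_1+w_2}(\kappa(N)/N)^{d(\xi)/2}\ll N^{-d(\xi)/3}.
\]
Next, $\log\lambda_\xi(N)=\sum a_p/p+O(1)$, summed over the good primes $p\mid N$. The primes $p>\log N$ contribute $O(1)$. By Chebotarev's theorem in the form of Mertens,
\[
\sum_{p\le x}\frac{\max(a_p,0)}p=\beta(\xi)\log\log x+O(1).
\]
So $\lambda_\xi(N)\ll(\log\log N)^{\beta(\xi)}$, and Theorem \ref{main}(1) gives the first bound. There are only finitely many possible $K_\xi$, so the constant is uniform in $\xi$.

For sharpness we apply Theorem \ref{main}(2). If $d(\xi)=0$, any odd $N$ will do. Otherwise take $N=\prod p^3$, over the good primes $p\le x$ with $a_p>0$. These include all large completely split primes up to $x$, so $N\to\infty$. Also $\log N\ll x$ and $\lambda_\xi(N)\gg(\log x)^{\beta(\xi)}$, as required.

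Finally, $2^{w_1+w_2}\lambda_\xi(N)\ll_\varepsilon N^\varepsilon$ uniformly in $\xi$. Summing Theorem \ref{main}(1) against $|\hat f(\xi)|$ gives the bound for $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
(1) Here $K=\Q$ and $\Delta$ is not a square. So $d(\xi)=1$ and $\beta(\xi)=\frac12$ for all $\xi\ne0$, and the upper bound follows from Corollary \ref{uniform}.

For the lower bound choose $\xi_0\in\Lambda$ with $Q(\xi_0)=\nu$. Let $N=n^3$, where $n$ is the product of the good primes $p\le x$ with $p\nmid\nu$ and $\epsilon_p=1$. For each $p\mid n$ apply Lemma \ref{test} with $U=p\Z_pJ\xi_0+p^2\Lambda_p$, and let $\varrho$ be the tensor product of the resulting operators.

An element $(a+bJ)\xi_0$ of $\Lambda_p$ lies in $\xi_0+U$ if and only if $a+bJ\equiv1\pmod p$ and $a^2-\Delta b^2\equiv1\pmod{p^2}$. So the set of $t\in\bT_p$ with $t\xi\in\xi_0+U$ has measure $1/(p-1)$ if $Q(\xi)\equiv\nu\pmod{p^2}$, and is empty otherwise. Taking the trace against $\varrho$ gives
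\[
\D_N(f)\ge\prod_{p|n}\frac1{p-1}\ \Big|\sum_{Q(\xi)\equiv\nu\ (n^2)}\hat f(\xi)\Big|.
\]
As $x\to\infty$ the sum tends to $\sum_{Q(\xi)=\nu}\hat f(\xi)\ne0$. The product is $\gg_\nu N^{-1/3}(\log\log N)^{1/2}$.

(2) Choose $m\ge1$ with $A^m\equiv I\pmod{p^2}$ for all $p\in\Sigma$. For these $p$, let $\bT_p$ be the closure of the group generated by $A^m$. It is an infinite pro-$p$ subgroup of a one-dimensional $p$-adic torus, so it is open. Since the primes are distinct, $A^m$ generates a dense subgroup of $\prod_{p\in\Sigma}\bT_p$. Thus $T_N$ is generated by $A^m$, and every unit eigenvector of $\rho_N(A)$ is a Hecke eigenstate for this choice of groups. Theorem \ref{main}(1) gives $\D_N(f)\le C_{f,\Sigma}N^{-1/3}$.

For sharpness take each $\bT_p$ to be the full stabilizer of $\Lambda_p$. Then $A\in T_N$, so the Hecke eigenstates provided by Theorem \ref{main}(2) are eigenvectors of $\rho_N(A)$.
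\end{proof}

\end{document}
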